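# A short proof of the pointwise Hölder continuity of the top Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the top Lyapunov exponent of a compactly supported i.i.d. matrix product is pointwise Hölder continuous, for the Wasserstein–Hausdorff distance, wherever it is simple. The equator may have any dimension. The earlier proofs in dimension $d>2$ use the continuity theorem of Avila, Eskin and Viana and parts of its proof. We replace this machinery by a second moment inequality for exit times, and obtain the continuity theorem itself as a by-product.

## 1. Introduction

Let $\nu$ be a compactly supported probability measure on $G=\mathrm{GL}(d,\mathbb R)$, $d\ge2$. Let $g,g_1,g_2,\dots$ be independent with law $\nu$, and put $g^{(n)}=g_n\cdots g_1$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ are defined by
$$\lambda_1(\nu)+\dots+\lambda_k(\nu)=\lim_{n\to\infty}\tfrac1n\,\mathbb E\log\|\wedge^k g^{(n)}\|.$$
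Here $|\cdot|$ denotes the Euclidean norm and $\|\cdot\|$ the operator norm.

Say that a compactly supported law $\nu'$ on $G$ is **$\delta$-close** to $\nu$ if

* some coupling $(g,g')$ of $\nu$ and $\nu'$ satisfies $\mathbb E\|g-g'\|\le\delta$, and
* every matrix in $\operatorname{supp}\nu'$ is within $\delta$ of $\operatorname{supp}\nu$ in operator norm.

**Theorem 1.** *Suppose $\lambda_1(\nu)>\lambda_2(\nu)$. There are $K,\delta_0>0$ and $\beta\in(0,1]$ such that*
$$|\lambda_1(\nu')-\lambda_1(\nu)|\le K\delta^\beta$$
*whenever $0<\delta\le\delta_0$ and $\nu'$ is $\delta$-close to $\nu$.*

To translate this into the usual distance, let $\varrho(g,h)=\|g-h\|+\|g^{-1}-h^{-1}\|$ and $\theta\in(0,1]$. The Wasserstein–Hausdorff distance $\delta_{\mathfrak T,\theta}(\nu,\nu')$ is the Wasserstein distance for $\varrho^\theta$ plus the Hausdorff distance of the supports for $\varrho$. Put $b=1+\operatorname{diam}_\varrho(\operatorname{supp}\nu)$. If $\delta_{\mathfrak T,\theta}(\nu,\nu')\le1$, then $\|g-g'\|\le b\,\varrho(g,g')^\theta$ on $\operatorname{supp}\nu\times\operatorname{supp}\nu'$. An optimal coupling then shows that $\nu'$ is $b\,\delta_{\mathfrak T,\theta}(\nu,\nu')$-close to $\nu$. So Theorem 1 gives
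$$|\lambda_1(\nu')-\lambda_1(\nu)|\le Kb\,\delta_{\mathfrak T,\theta}(\nu,\nu')^\beta$$
on a neighbourhood of $\nu$, for every $\theta\in(0,1]$. This contains the main theorem of Barreto, Sánchez, Tall and Viana [BSTV, Theorem A].

A few more lines give the following, with no simplicity assumption.

**Theorem 2** (Avila–Eskin–Viana [AEV]). *For every compactly supported $\nu$, if $\nu_i$ is $\delta_i$-close to $\nu$ and $\delta_i\to0$, then $\lambda_1(\nu_i)\to\lambda_1(\nu)$.*

### Previous results

A subspace is *invariant* if every matrix in $\operatorname{supp}\nu$ preserves it. The *equator* $E_\nu$ is the largest invariant subspace on which the top exponent is smaller than $\lambda_1(\nu)$. It may be $\{0\}$.

Le Page [LP] proved Hölder continuity under strong irreducibility and contraction. Without irreducibility, continuity is due to Bocker and Viana [BV] for $d=2$, and to [AEV] in general. Theorem 1 was proved

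* for $d=2$, by Tall and Viana [TV];
* for $\dim E_\nu\le1$, in [BSTV], using large deviation estimates, generic approximation, localized Markov operators, recoupling, and Theorem 2;
* in general, by Barrientos [Ba], using a spectral gap, regularized coboundaries, Theorem 2, and the main inductive result [AEV, Theorem 7.1].

### What is new

The two statements are known; the contribution is the proof. It uses no result from the papers just listed. Apart from the existence of the exponents, its only input on random matrices is the following pair of classical facts about a single fixed law, valid in every dimension $\ge1$. They are due to Furstenberg and Kifer [FK, Theorems 3.5 and 3.9, Lemma 3.6]; see also Hennion [He].

**(FK1)** $E_\nu$ is a proper subspace. For each $x\notin E_\nu$, $\frac1n\log|g^{(n)}x|\to\lambda_1(\nu)$ almost surely, and hence in mean.

**(FK2)** If $W$ is invariant, then $\lambda_1(\nu)$ is the larger of the top exponents on $W$ and on $\mathbb R^d/W$.

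The difficulty is to show that the perturbed walk is not trapped near $E_\nu$. Lemma 3 says that one trajectory cannot be trapped for long, on average, unless two trajectories driven by the same matrices are trapped together. Two $j$-planes near the equator are driven apart, provided that $(j+1)$-planes are not trapped. This gives a downward induction on $j$, starting from the trivial case $j=d$.

Several ideas are borrowed. The separation of pairs near the equator and the passage through Grassmannians come from [AEV]; see also [Vi, Chapter 10]. Rescaling by conjugation is also used in [Ba]. Lemma 7 is Le Page's contraction argument with a weighted distance, as in Barrientos and Malicet [BM]. The final balancing of errors follows [TV].

**Conventions.** We write $x_n=g^{(n)}x$ for vectors and $W_n=g^{(n)}W$ for subspaces. Stopping times refer to the filtration generated by $g_1,g_2,\dots$. The constant $K$ may change from line to line. We twice use the following consequence of $e^z\le1+z+z^2$ for $|z|\le1$. If $\Lambda\ge1$ and $\zeta$ is a random variable, then
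$$|\zeta|\le\Lambda,\quad \mathbb E\zeta\le-1\quad\Longrightarrow\quad \mathbb Ee^{s\zeta}\le1-\tfrac s2\ \text{ for } s=\tfrac1{2\Lambda^2}.\tag{1}$$

## 2. An inequality for exit times

Let $G$ act measurably on a space $X$, and let $Y\subset X$ be measurable. For $x\in X$ put
$$\tau_x=\inf\{n\ge1: g^{(n)}x\notin Y\}.$$
The same matrices are used for all starting points, and $x$ need not lie in $Y$.

**Lemma 3.** *Let $x\in X$ and $S\ge1$. If $\mathbb E\min(\tau_x,\tau_y)\le S$ for every $y\in Y$, then $\mathbb E\tau_x\le2S$.*

*Proof.* Fix $m$, and release a particle from $x$ at each time $k=0,\dots,m-1$. Let $I_k$ be the indicator that particle $k$ stays in $Y$ up to time $m$, meaning that $g_n\cdots g_{k+1}x\in Y$ for all $k<n\le m$. The number of survivors $Z=\sum_kI_k$ satisfies
$$\mathbb EZ=\sum_{a=1}^m\mathbb P(\tau_x>a).$$

Put $p_b(y)=\mathbb P(\min(\tau_x,\tau_y)>b)$, so that $\sum_{b\ge1}p_b(y)\le S-1$ for $y\in Y$. For $k<l$, conditioning on $g_1,\dots,g_l$ gives
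$$\mathbb E[I_kI_l]=\mathbb E\big[\mathbf 1\{\tau_x>a\}\,p_b(g^{(a)}x)\big],\qquad a=l-k,\quad b=m-l.$$
The pair $(a,b)$ determines $(k,l)$, and $g^{(a)}x\in Y$ when $\tau_x>a$. Summing over $b$ and then over $a$ gives $\sum_{k<l}\mathbb E[I_kI_l]\le(S-1)\mathbb EZ$. Hence
$$(\mathbb EZ)^2\le\mathbb E[Z^2]\le(2S-1)\,\mathbb EZ,$$
so $\mathbb EZ\le 2S-1$. As $m\to\infty$, $\mathbb EZ$ increases to $\mathbb E\tau_x-1$. ∎

## 3. The time spent near a slow subspace

In this section $\mathbb R^d=E\oplus F$ is any orthogonal splitting with $E,F\neq\{0\}$. Write
$$x=x_E+x_F,\qquad g=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.$$
For nonzero vectors $x$ and nonzero subspaces $W$, define
$$q(x)=\frac{|x_E|}{|x_F|}\in[0,\infty],\qquad q(W)=\min_{x\in W\setminus\{0\}}q(x).$$
Thus $q(W)$ is large when every direction in $W$ is close to $E$.

**Proposition 4.** *Given $d$ and $M\ge1$, there are $s\in(0,1)$ and $K,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and suppose that the law of $g$ satisfies*

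(a) *$\|A^{\pm1}\|,\|D^{\pm1}\|\le M$, $\ \|B\|\le\varepsilon$ and $\|C\|\le\frac1{2dM}$ on its support;*

(b) *$\mathbb E\log\big(|Dv|/\|A\|\big)\ge5$ for every unit vector $v\in F$.*

*Put $V=\min(q,d)^s$. Then for $1\le j\le d$, every $j$-plane $W$ with $q(W)<j$, and every bounded stopping time $T$,*
$$\mathbb E\sum_{0\le n<T}V(W_n)\le K(1+\varepsilon^s\,\mathbb ET).\tag{$H_j$}$$

*Proof.* All constants in this proof depend only on $d$ and $M$. Take $\varepsilon_0\le1/(8M)$ and put $c=1/(8M^2)$. The off-diagonal part of $g$ has norm at most $1/(2M)$, so $\|g^{\pm1}\|\le2M$.

If $|x_F|=1$ and $q(x)\le d$, then $|Cx_E|\le\frac1{2M}\le\frac12|Dx_F|$. Therefore
$$|(gx)_F|\ge\tfrac12|Dx_F|,\qquad q(gx)\le\frac{2\|A\|}{|Dx_F|}\,q(x)+2M\varepsilon.\tag{2}$$
In particular,
$$q(x)\le c\quad\Longrightarrow\quad q(gx)\le\tfrac12,\tag{3}$$
and the same implication holds for subspaces.

**Step 1: the region $q<d$.** By (b) and (1), there is $s\in(0,1)$ such that $\mathbb E\big[(2\|A\|/|Dv|)^s\big]\le1-s/2$ for all unit $v\in F$. If $q(W)<d$, apply (2) to a vector realizing $q(W)$. Since $r\mapsto r^s$ is subadditive,
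$$\mathbb EV(gW)\le V(W)-\tfrac s2V(W)\,\mathbf 1\{q(W)<d\}+(2M\varepsilon)^s.$$
This also holds if $q(W)\ge d$, because then $V(W)=d^s$ is the maximum of $V$. Apply it conditionally to $W_n$ on the event $\{n<T\}$, and sum over $n$. As $0\le V\le d^s$, we get, for every nonzero subspace $W$,
$$\mathbb E\sum_{n<T}V(W_n)\,\mathbf 1\{q(W_n)<d\}\le K(1+\varepsilon^s\,\mathbb ET).\tag{4}$$

It remains to count the times with $q(W_n)\ge d$. We use downward induction on $j$. Statement $(H_d)$ holds because $q(\mathbb R^d)=0$. Let $j<d$ and assume $(H_{j+1})$.

For $t\in[j,j+1]$, let $Y_t$ be the set of $j$-planes with $q\ge t$. Let $\tau_W$ be the exit time of Section 2 for $Y=Y_t$.

**Step 2: excursions into $Y_t$ are short.** We claim that every $j$-plane $W$ with $q(W)<t$ satisfies
$$\mathbb E\tau_W\le K+4\log\frac t{t-q(W)}.\tag{5}$$

In order to apply Lemma 3, fix $W'\in Y_t$ and $m\ge1$, and let $\sigma=\min(\tau_W,\tau_{W'},m)$. Choose $x\in W$ with $q(x)=q(W)$ and $|x_F|=1$. Then $x\notin W'$, so
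$$U=W'+\mathbb Rx$$
is a $(j+1)$-plane. It satisfies $q(U)\le q(x)<j+1$, so $(H_{j+1})$ applies to it. We follow the quantity
$$\psi_n=\log\frac{|x_n|}{\operatorname{dist}(x_n,W'_n)}\ \ge0.$$

The function $y\mapsto|y_F|-|y_E|/t$ is $2$-Lipschitz, and it is nonpositive on every plane in $Y_t$. Hence
$$\operatorname{dist}(y,W'')\ge\tfrac12\big(|y_F|-|y_E|/t\big)\qquad(y\in\mathbb R^d,\ W''\in Y_t).\tag{6}$$
Since $|x|\le1+d$, this gives
$$\psi_0\le K+\log\frac t{t-q(W)}.\tag{7}$$

If $q(U_n)\le c$, choose $u\in U_n$ with $|u_F|=1$ and $q(u)\le c$, as a Borel function of $U_n$, and put $v_n=u_F$. Otherwise let $v_n$ be a fixed unit vector of $F$. Define
$$\xi_n=\log\frac{|D_{n+1}v_n|}{32\,\|A_{n+1}\|}.$$
Then $|\xi_n|\le K$, and (b) gives $\mathbb E[\xi_n\mid g_1,\dots,g_n]\ge5-\log32>1$. We show that
$$\psi_{n+1}-\psi_n\le-\xi_n\qquad\text{if } n+1<\sigma\text{ and }q(U_n)\le c.\tag{8}$$

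Write $g=g_{n+1}$. Since $n+1<\sigma$, both $W_{n+1}$ and $W'_{n+1}$ lie in $Y_t$. In particular $q(gx_n)\ge1$. Using $\|B\|\le1/M\le\|A\|$, we obtain
$$|gx_n|\le\sqrt2\,|(gx_n)_E|\le2\|A\|\,|x_n|.$$
Next, $q(gu)\le\frac12$ by (3). So (6) and (2) give
$$\operatorname{dist}(gu,gW'_n)\ge\tfrac14|(gu)_F|\ge\tfrac18|Dv_n|.$$
In particular $u\notin W'_n$. As $W'_n$ is a hyperplane of $U_n$, the vector $x_n$ is a nonzero multiple of $u$ modulo $W'_n$. Since $|u|\le2$,
$$\frac{\operatorname{dist}(gx_n,gW'_n)}{\operatorname{dist}(x_n,W'_n)}=\frac{\operatorname{dist}(gu,gW'_n)}{\operatorname{dist}(u,W'_n)}\ge\frac{|Dv_n|}{16}.$$
Together with the bound on $|gx_n|$, this proves (8).

At every step we have $\psi_{n+1}-\psi_n\le2\log(2M)\le K-\xi_n$. Use this at the steps not covered by (8), and sum:
$$0\le\psi_\sigma\le\psi_0-\sum_{n<\sigma}\xi_n+K+K\,\#\{n<\sigma:q(U_n)>c\}.$$
The last count is at most $c^{-s}\sum_{n<\sigma}V(U_n)$. Also $\mathbb E\sum_{n<\sigma}\xi_n\ge\mathbb E\sigma$, because $\sigma$ is a bounded stopping time. Taking expectations and using $(H_{j+1})$, we find
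$$\mathbb E\sigma\le\psi_0+K+K\varepsilon^s\,\mathbb E\sigma.$$
Decrease $\varepsilon_0$ so that $K\varepsilon_0^s\le\frac12$ here, and let $m\to\infty$. Then
$$\mathbb E\min(\tau_W,\tau_{W'})\le2\psi_0+K.$$
By (7), this gives a bound independent of $W'\in Y_t$, and Lemma 3 yields (5).

**Step 3: summing over excursions.** Let $W$ be a $j$-plane with $q(W)<j$, let $T$ be a bounded stopping time, and fix $t\in[j,j+1]$. Note that $q(W)<t\le d$.

To each $n<T$ with $q(W_n)\ge d$, assign the last time $k<n$ at which $q(W_k)<t$. Then $q(W_{k+1})\ge t\ge1$, so $q(W_k)>c$ by (3). The number of times $n$ assigned to a given $k$ is at most the exit time from $Y_t$ of the walk started at $W_k$ and driven by $g_{k+1},g_{k+2},\dots$. These matrices are independent of $g_1,\dots,g_k$, which determine $W_k$ and the event $\{k<T\}$. So (5) gives
$$\mathbb E\,\#\{n<T:q(W_n)\ge d\}\le\mathbb E\sum_{k<T}\mathbf 1\{c<q(W_k)<t\}\Big(K+4\log\frac d{t-q(W_k)}\Big).$$

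The left side does not depend on $t$. Integrate over $t\in[j,j+1]$, using $\int_0^d\log(d/r)\,dr=d$, to get
$$\mathbb E\,\#\{n<T:q(W_n)\ge d\}\le K\,\mathbb E\,\#\{k<T:c<q(W_k)<d\}.$$
By (4), the right side is at most $K(1+\varepsilon^s\mathbb ET)$. Combining this with (4) proves $(H_j)$. ∎

## 4. Proof of the theorems

Fix $\nu$, and put $\lambda=\lambda_1(\nu)$, $E=E_\nu$ and $F=E^\perp$. We keep the block notation of Section 3. If $E=\{0\}$, then $D=g$ and $q\equiv0$. From now on, constants depend only on $\nu$.

On $\operatorname{supp}\nu$ we have $C=0$. So $(gy)_F=Dy_F$, and the diagonal blocks of $g^{(n)}$ are $A^{(n)}=A_n\cdots A_1$ and $D^{(n)}=D_n\cdots D_1$.

### 4.1. Normalization

The following lemma is standard.

**Lemma 5.** *$\frac1n\mathbb E\log|D^{(n)}v|\to\lambda$ uniformly over unit vectors $v\in F$.*

*Proof.* By (FK2), the law of $D$ has top exponent $\lambda$. Its equator is $\{0\}$: otherwise, by (FK2) again, adding it to $E$ would give a larger invariant subspace with top exponent below $\lambda$. So (FK1) gives the convergence for each $v$.

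Let $P$ be the Markov operator of the walk $v\mapsto Dv/|Dv|$ on the unit sphere of $F$, and let $\phi(v)=\mathbb E\log|Dv|$. Then
$$\tfrac1n\mathbb E\log|D^{(n)}v|=\int\phi\,d\eta_{n,v},\qquad \eta_{n,v}=\tfrac1n\sum_{k<n}(P^*)^k\delta_v.$$
Integrating in $v$ and using bounded convergence shows that $\int\phi\,d\eta=\lambda$ for every $P$-stationary probability $\eta$. For any sequence $(v_n)$, every weak limit point of $\eta_{n,v_n}$ is stationary. As $\phi$ is continuous, the convergence is uniform. ∎

We may replace $\nu$ and $\nu'$ by their $N$-th convolution powers, for a fixed $N$. This multiplies the exponents by $N$. It leaves $E$ unchanged, by (FK1). By telescoping products, it turns $\delta$-closeness into $K\delta$-closeness for $\delta\le1$.

Now $\frac1N\mathbb E\log\|A^{(N)}\|$ has a limit smaller than $\lambda$, and $\frac1N\mathbb E\log\|\wedge^2g^{(N)}\|\to\lambda_1+\lambda_2$. Taking $N$ large and using Lemma 5, we may therefore assume that, for all unit vectors $v,w\in F$,
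$$\mathbb E\log\frac{|Dv|}{\|A\|}\ge6\qquad\text{if }E\ne\{0\},\tag{9}$$
$$\mathbb E\log\frac{\|\wedge^2g\|}{|Dv|\,|Dw|}\le-1\qquad\text{if }\lambda_1(\nu)>\lambda_2(\nu).\tag{10}$$

Fix $M\ge2$ bounding $\|g^{\pm1}\|$, $\|A^{\pm1}\|$ and $\|D^{\pm1}\|$ on a neighbourhood of $\operatorname{supp}\nu$. In what follows, $\delta>0$ is small enough in terms of $\nu$, the law $\nu'$ is $\delta$-close to $\nu$, and primes denote objects built from $\nu'$.

### 4.2. The perturbed walk spends little time near the equator

**Lemma 6.** *There is a unit vector $x$ such that $x'_k=g'^{(k)}x$ satisfies $\frac1k\mathbb E\log|x'_k|\to\lambda_1(\nu')$ and*
$$\limsup_{m\to\infty}\frac1m\sum_{k<m}\mathbb P\big(q(x'_k)>R\big)\le KR^{-s}\qquad(1\le R\le\delta^{-1/2}).$$
*Here $K$ and $s\in(0,1)$ depend only on $\nu$.*

*Proof.* The nonempty open cone $\{q<1\}$ contains a unit vector $x$ outside the proper subspace $E_{\nu'}$. The first assertion is (FK1) for $\nu'$. The second is trivial if $E=\{0\}$, so assume $E\ne\{0\}$.

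On $\operatorname{supp}\nu'$ we have $\|B'\|\le M$ and $\|C'\|\le\delta$. Put $a=2dM\delta\le1$ and $J=\operatorname{diag}(aI_E,I_F)$. Then
$$Jg'J^{-1}=\begin{pmatrix}A'&aB'\\ C'/a&D'\end{pmatrix},\qquad q(Jy)=a\,q(y).$$
The law of $Jg'J^{-1}$ satisfies hypothesis (a) of Proposition 4 with $\varepsilon=aM\le\varepsilon_0$. It also satisfies (b): by the coupling, passing from $\nu$ to $\nu'$ changes the left side of (9) by at most $2M\delta\le1$.

Apply $(H_1)$ to the line through $Jx$, with $T=m$:
$$\sum_{k<m}\mathbb E\big[\min(a\,q(x'_k),d)^s\big]\le K(1+a^sm).$$
Since $aR\le d$, the $k$-th term is at least $(aR)^s\,\mathbb P(q(x'_k)>R)$. Divide by $(aR)^sm$ and let $m\to\infty$. ∎

### 4.3. Comparing the exponents

Put $L_n(y)=\mathbb E\log\big(|g^{(n)}y|/|y|\big)$. Using independent copies of the coupling and telescoping, we have $\mathbb E\|g^{(n)}-g'^{(n)}\|\le nM^{n-1}\delta$. Both products send unit vectors to vectors of length at least $M^{-n}$. Hence
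$$\sup_y|L_n(y)-L'_n(y)|\le nM^{2n}\delta\le M^{3n}\delta.\tag{11}$$

Let $x$ be given by Lemma 6. By independence, $\mathbb EL'_n(x'_k)=L'_{k+n}(x)-L'_k(x)$. So, as $m\to\infty$,
$$\frac1m\sum_{k<m}\mathbb EL'_n(x'_k)=\frac1m\sum_{i<n}\big(L'_{m+i}(x)-L'_i(x)\big)\longrightarrow n\lambda_1(\nu').$$
Thus, for $0\le l<n$, the number $\lambda_1(\nu')$ is the limiting mean of $(L'_n-L'_l)/(n-l)$ along the walk $(x'_k)$.

Replace $L'$ by $L$ using (11). The function $(L_n-L_l)/(n-l)-\lambda$ is bounded in absolute value by $2\log M$, so Lemma 6 controls the contribution of $\{q>R\}$. For $0\le l<n$ and $1\le R\le\delta^{-1/2}$, we obtain
$$|\lambda_1(\nu')-\lambda|\le2M^{3n}\delta+KR^{-s}+\sup_{q(y)\le R}\left|\frac{L_n(y)-L_l(y)}{n-l}-\lambda\right|.\tag{12}$$
The last term involves only the unperturbed law. We now estimate it.

**Lemma 7.** *If $\lambda_1(\nu)>\lambda_2(\nu)$, there is $\rho\in[\frac34,1)$ such that*
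$$|L_{n+1}(y)-L_n(y)-\lambda|\le K\rho^n\big(1+q(y)\big)\qquad(y\notin E,\ n\ge0).$$

*Proof.* For $y,z\notin E$ put
$$\Delta(y,z)=\frac{|y\wedge z|}{|y_F|\,|z_F|}.$$
With $v=y_F/|y_F|$ and $w=z_F/|z_F|$, we have
$$\Delta(gy,gz)\le\frac{\|\wedge^2g\|}{|Dv|\,|Dw|}\,\Delta(y,z).$$
By (10) and (1), there is $\alpha\in(0,\frac12]$ such that, with $\rho=1-\alpha/2$,
$$\mathbb E\big[\Delta(gy,gz)^\alpha\big]\le\rho\,\Delta(y,z)^\alpha.\tag{13}$$

The function $L_1$ is Lipschitz for the projective distance $|y\wedge z|/(|y||z|)$, and this distance is at most $\min(1,\Delta)\le\Delta^\alpha$. Put
$$f_n(y)=L_{n+1}(y)-L_n(y)=\mathbb EL_1(g^{(n)}y).$$
Iterating (13) gives $|f_n(y)-f_n(z)|\le K\rho^n\Delta(y,z)^\alpha$. Now $f_{n+1}(y)=\mathbb Ef_n(gy)$ and $\Delta(y,gy)\le M^2(1+q(y))^2$. Since $2\alpha\le1$,
$$|f_{n+1}(y)-f_n(y)|\le K\rho^n\big(1+q(y)\big).$$
So $f_n(y)$ converges at the stated rate. Its limit equals its Cesàro limit $\lim_n L_n(y)/n$, which is $\lambda$ by (FK1). ∎

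**Proof of Theorem 1.** In (12) take
$$n=\Big\lfloor\frac{\log(1/\delta)}{6\log M}\Big\rfloor,\qquad l=n-1,\qquad R=\rho^{-n/2}.$$
For small $\delta$ we have $n\ge1$ and $1\le R\le M^{3n}\le\delta^{-1/2}$. By Lemma 7,
$$|\lambda_1(\nu')-\lambda|\le2\delta^{1/2}+K\rho^{sn/2}+K\rho^{n/2}\le K\delta^\beta,$$
where $\beta=\dfrac{s\log(1/\rho)}{12\log M}\in(0,\tfrac12)$. ∎

**Proof of Theorem 2.** If $q(y)\le R$ and $v=y_F/|y_F|$, then
$$\mathbb E\log|D^{(n)}v|-\log(1+R)\le L_n(y)\le\mathbb E\log\|g^{(n)}\|.$$
By Lemma 5, $L_n/n\to\lambda$ uniformly on $\{q\le R\}$. In (12) take $l=0$. Choosing first $R$ large, then $n$ large, and then $\delta$ small makes all three terms arbitrarily small. ∎

## References

[AEV] A. Avila, A. Eskin, M. Viana, *Continuity of the Lyapunov exponents of random matrix products*, arXiv:2305.06009.

[Ba] P. G. Barrientos, *Pointwise Hölder continuity of Lyapunov exponents of random matrix products*, arXiv:2610.12698.

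[BM] P. G. Barrientos, D. Malicet, *Limit theorems for random matrix products with a simple top Lyapunov exponent*, arXiv:2610.12678.

[BSTV] A. C. Barreto, A. Sánchez, E. Y. Tall, M. Viana, *Hölder regularity of the top Lyapunov exponent for random matrix products with low-dimensional equator*, arXiv:2610.17153.

[BV] C. Bocker-Neto, M. Viana, *Continuity of Lyapunov exponents for random two-dimensional matrices*, Ergodic Theory Dynam. Systems 37 (2017), 1413–1442.

[FK] H. Furstenberg, Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983), 12–32.

[He] H. Hennion, *Loi des grands nombres et perturbations pour des produits réductibles de matrices aléatoires indépendantes*, Z. Wahrsch. Verw. Gebiete 67 (1984), 265–278.

[LP] É. Le Page, *Régularité du plus grand exposant caractéristique des produits de matrices aléatoires indépendantes et applications*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989), 109–142.

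[TV] E. H. Y. Tall, M. Viana, *Moduli of continuity for the Lyapunov exponents of random GL(2)-cocycles*, Trans. Amer. Math. Soc. 373 (2020), 1343–1383.

[Vi] M. Viana, *Lectures on Lyapunov Exponents*, Cambridge Studies in Advanced Mathematics 145, Cambridge University Press, 2014.
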